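# A short proof that no dual Banach space is unconditionally almost square

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Lirola and Rueda Zoca proved that no dual Banach space is unconditionally almost square. We deduce their theorem from one absolutely convergent sum and one linear identity, using no auxiliary result. The same calculation shows that an unconditionally almost square space has Banach–Mazur distance at least 2 from every dual space. The constant 2 is best possible.

## 1. Introduction

All Banach spaces are real and non-zero, and $S_E$ denotes the unit sphere of $E$. Following [5, Definition 2.1], $E$ is *unconditionally almost square* (UASQ) if for every $\varepsilon>0$ there is a set $\{x_\gamma\}_{\gamma\in\Gamma}\subseteq S_E$ with these two properties.

**(A)** For all $y_1,\dots,y_k\in S_E$ and $\delta>0$, there is $\gamma\in\Gamma$ such that $\|y_i\pm x_\gamma\|\le 1+\delta$ for $i=1,\dots,k$.

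**(B)** For every finite $F\subseteq\Gamma$ and all signs $\xi_\gamma\in\{-1,1\}$, we have $\big\|\sum_{\gamma\in F}\xi_\gamma x_\gamma\big\|\le 1+\varepsilon$.

The following is the main theorem of [5]. The non-duality results for spaces of Lipschitz functions in that paper rest on it.

**Theorem 1** (García-Lirola and Rueda Zoca [5, Theorem 2.5]). *If $X$ is a Banach space, then $X^*$ is not UASQ.*

### Previous work

Property (A) alone defines the *almost square* spaces of Abrahamsen, Langemets and Lima [2], who asked whether such a space can be a dual. Abrahamsen, Hájek and Troyanski [1] showed that it can, and further examples appear in [3]. So (B) cannot be omitted. If (A) is required with $\delta=0$, the unit ball has no extreme points and non-duality follows at once, as noted in [3, Section 3]. The examples just mentioned show that this argument does not extend to (A) as stated.

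The only earlier proof of Theorem 1 that I know is the original one. In the arXiv version of [5], which is the text used for comparison here, it has five steps:

1. Embed $X^*$ isometrically and weak\*-continuously into $\ell_\infty(S_X)$.
2. Form the coordinatewise sum $z=\sum_\gamma x_\gamma$, which lies in $X^*$ by weak\* closedness.
3. Prove $\|z\|\ge1-\varepsilon$, using an almost norming coordinate and a finite truncation of the sum.
4. Bound $\|z+x_\gamma\|$ from below, using a second almost norming coordinate and a second truncation.
5. Estimate the error made in replacing $z$ by $z/\|z\|$, and reach a contradiction for small enough $\varepsilon$ and $\delta$.

### What is new

We keep the vector $z$ of [5], but define it directly as a functional on $X$, so no embedding is needed. The main change is to look at $z-2x_\gamma$. This is just another signed sum, so its norm is bounded with no further work. A single identity then replaces steps 3–5. The norm of $z$ cancels from the resulting inequality, so no norming coordinate, truncation or normalisation estimate is needed.

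The use of $2x_\gamma$ is modelled on the classical argument that a retraction of $\ell_\infty$ onto $c_0$ has Lipschitz constant at least 2 (cf. [4, Chapter 1]). There one observes that $(1,1,\dots)$ is at distance 1 from every $2e_n$.

Section 2 is the entire proof of Theorem 1. Section 3 gives a sharp quantitative version as a by-product, which to my knowledge is also new.

## 2. Proof of Theorem 1

Suppose that $\{x_\gamma\}_{\gamma\in\Gamma}\subseteq S_{X^*}$ satisfies (A) and (B) for some $\varepsilon<1$.

For $u\in X$, choosing the signs in (B) to be those of $x_\gamma(u)$ gives $\sum_\gamma|x_\gamma(u)|\le(1+\varepsilon)\|u\|$. Hence $z(u)=\sum_\gamma x_\gamma(u)$ defines an element $z\in X^*$. Subtracting $2x_\gamma$ only changes the sign of one term of this sum, so

$$
\|z-2x_\gamma\|\le 1+\varepsilon\qquad\text{for every }\gamma\in\Gamma .
$$

Write $z=ty$ with $t\ge0$ and $y\in S_{X^*}$. Taking norms in the identity

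$$
(2+t)\,x_\gamma=t\,(y+x_\gamma)-(z-2x_\gamma)\tag{$*$}
$$

gives $2+t\le t\|y+x_\gamma\|+1+\varepsilon$ for every $\gamma$. By (A), $\inf_\gamma\|y+x_\gamma\|\le1$. Therefore $2+t\le t+1+\varepsilon$, which contradicts $\varepsilon<1$. $\qquad\blacksquare$

**Remark.** The proof uses only one value $\varepsilon<1$, and it uses (A) only for $k=1$ and the plus sign. Under these weaker hypotheses the restriction $\varepsilon<1$ is optimal, since the set $\{1,-1\}$ in the dual space $\mathbb R$ satisfies them with $\varepsilon=1$.

## 3. A by-product: the sharp distance to dual spaces

**Theorem 2.** *Let $E$ be UASQ and let $X$ be a Banach space. Let $U\colon E\to X^*$ be a bounded linear map and $R\colon X^*\to E$ a Lipschitz map with $R\circ U=\mathrm{id}_E$. Then*

$$
\|U\|\operatorname{Lip}(R)\ge2 .
$$

*In particular:*

* *(a) every isomorphism $U$ of $E$ onto a dual space satisfies $\|U\|\,\|U^{-1}\|\ge2$;*
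* *(b) every Lipschitz retraction of $E^{**}$ onto $E$, and so every bounded linear projection of $E^{**}$ onto $E$, has Lipschitz constant at least 2.*

*There is a UASQ space for which both bounds are attained by linear maps.*

**Proof.** Fix $\varepsilon>0$ and take $\{x_\gamma\}\subseteq S_E$ satisfying (A) and (B). The finite signed sums of the functionals $Ux_\gamma$ have norm at most $(1+\varepsilon)\|U\|$. As in Section 2, the formula $w(u)=\sum_\gamma (Ux_\gamma)(u)$ defines $w\in X^*$, and $\|w-2Ux_\gamma\|\le(1+\varepsilon)\|U\|$ for every $\gamma$. Put $z=R(w)$. Then

$$
\|z-2x_\gamma\|=\|R(w)-R(U(2x_\gamma))\|\le r,
\qquad\text{where } r=(1+\varepsilon)\|U\|\operatorname{Lip}(R).
$$

Write $z=ty$ with $t\ge 0$ and $y\in S_E$. Identity $(*)$ and property (A) give $2+t\le t+r$, so $r\ge2$. Letting $\varepsilon\to0$ proves the inequality. For (a), take $R=U^{-1}$. For (b), take $U$ to be the canonical embedding of $E$ into $E^{**}$.

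For sharpness, fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and consider the space from [5, Example 2.2(3)],

$$
E=\{x\in\ell_\infty:\ \lim\nolimits_{\mathcal U}x=0\}.
$$

Its unit vectors $e_n$ satisfy (B) for every $\varepsilon$. They also satisfy (A). Indeed, given $y_1,\dots,y_k\in S_E$ and $\delta>0$, the set of $n$ with $\max_i|y_i(n)|\le\delta$ belongs to $\mathcal U$, and $\|y_i\pm e_n\|\le1+\delta$ for any such $n$. So $E$ is UASQ.

Let $\mathbf 1=(1,1,\dots)$ and $H=\{a\in\ell_1:\sum_n a_n=0\}$, so that $H^*=\ell_\infty/\mathbb R\mathbf 1$ isometrically. Define $U\colon E\to H^*$ and $R\colon H^*\to E$ by

$$
Ux=x+\mathbb R\mathbf 1,\qquad R(x+\mathbb R\mathbf 1)=x-(\lim\nolimits_{\mathcal U}x)\,\mathbf 1 .
$$

These maps are well defined, linear and mutually inverse, with $\|U\|\le1$ and $\|R\|\le2$. Thus equality holds in (a).

Finally, let $\pi\colon H^{***}\to H^*$ be restriction to $H$. The operator $R\,\pi\,U^{**}\colon E^{**}\to E$ is the identity on $E$ and has norm at most 2. Thus equality holds in (b). $\qquad\blacksquare$
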